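\documentclass[aip,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The escape window of a periodic basin boundary in a carbon cycle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise-induced tipping (N-tipping) in the bistable regime of Rothman's marine carbonate model requires crossing an unstable periodic orbit. Simulated crossings fall in a preferred window, which has been attributed to a minimizer of the Onsager-Machlup functional and to a pivot point. We determine this window analytically for planar systems with additive noise. For a weakly repelling or neutral orbit, we prove a pointwise two-term expansion of the exit density. It is uniform in the Floquet exponent and does not require the noise to be small compared with the barrier. For any hyperbolic repelling orbit with a unique, transverse optimal connection, we prove that the exit density at small noise is given by the Onsager-Machlup functional at twice the actual noise strength. The usual minimizer carries, on average, a quarter of the correct excess action. Near the Hopf point of the carbon cycle model there are two windows. They move with the flow as the noise grows, and the usual minimizer exits at neither peak.
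\end{abstract}

\maketitle

\begin{quotation}
When a basin of attraction is bounded by a periodic orbit, every point of the boundary is equally costly to reach. Noisy trajectories nevertheless favor certain exits. Existing theorems describe this preference as the noise tends to zero in a fixed system, whereas climate applications involve noise strong enough for tipping to be observed. We show that, when the orbit repels weakly, the preference can be read off from the vector field next to the orbit, over a range of noise strengths that includes both situations. We also examine the practice of predicting the exit by minimizing the Onsager-Machlup functional. That rule has a systematic bias, and the bias has a simple correction.
\end{quotation}

\section{Introduction}

Large disruptions of the ocean's carbon store accompany several of the mass extinctions in the geological record. Rothman \cite{Rothman} proposed a two-variable model of the marine carbonate system in which such disruptions appear as large oscillations. For a range of parameters, the oscillation coexists with a stable steady state, and an unstable periodic orbit $\Gamma$ separates the two. The response of the model to deterministic injections of carbon has recently been explored by Gandhi et al.\ \cite{Gandhi}. Our concern is its response to noise of strength $\epsilon$, and in particular where $\Gamma$ is crossed.

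Slyman, Fleurantin, and Jones \cite{SFJ} studied this question numerically, using the approach of Fleurantin et al.\ \cite{FSBJ}. They compute a family of extremals of the Freidlin-Wentzell action that cross $\Gamma$, called the River. They select the most probable escape path by minimizing the Onsager-Machlup functional \cite{DB} over that family. They also argue that increasing the noise rotates the window of escape backward until it is stopped by a pivot point, which is defined through the Maslov index. Both conclusions rest on Monte Carlo simulations.

The analytical theory goes back to Matkowsky and Schuss \cite{MS}, who obtained by formal boundary layer methods an exit density $m$ that does not depend on $\epsilon$. Related formal work treats centers \cite{MST} and compares $m$ with simulations \cite{DSH}. Day \cite{Day92,Day94} showed that the exit distribution generally has no limit, since it cycles periodically in $\log\epsilon$. Maier and Stein \cite{MaierStein} found the corresponding oscillation of the escape rate. Berglund and Gentz \cite{BG} proved, for escape from a stable cycle, that the cycling profile is a periodized Gumbel law, and noted that it flattens when the repulsion is weak. The theorems of Day and of Berglund and Gentz fix a hyperbolic orbit and send $\epsilon$ to zero. They do not reach the ends of the bistable interval, where hyperbolicity is lost, or noise comparable with the barrier.

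We prove three results. Let $e^{\Lambda}$ be the nontrivial Floquet multiplier of $\Gamma$. Theorem \ref{thm:window} gives the exit density as
\[
\rho_\epsilon=m\,\bigl[1+\epsilon\,\cI h+O(\epsilon^2+\epsilon\Lambda+e^{-\kappa/\Lambda})\bigr],
\]
where $\cI h$ is the half-order integral of an explicit function. The error is uniform down to $\Lambda=0$, and nothing is assumed about the dynamics away from $\Gamma$. Theorem \ref{thm:OM} shows that the selection rule of Refs.~\onlinecite{SFJ,FSBJ} is biased in every system with a unique, transverse optimal connection, and gives the correct rule. Theorem \ref{thm:carbon} applies both results to the carbon cycle model near its Hopf point.

Section \ref{sec:model} introduces the model and coordinates along $\Gamma$. Section \ref{sec:window} proves the expansion. Section \ref{sec:path} compares the River with the noisy trajectories. Section \ref{sec:carbon} returns to the carbon cycle, and Section \ref{sec:discussion} describes what remains open. Rate-induced tipping, the other subject of Ref.~\onlinecite{SFJ}, is not considered.

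\section{The carbonate cycle and its basin boundary}\label{sec:model}

\subsection{The model}

The carbonate ion concentration $c$ and the dissolved inorganic carbon $w$ obey
\begin{equation}\label{eq:model}
\begin{aligned}
\dot c&=f(c)\,[\mu(1-bs(c,c_p)-\theta\bar s(c,c_x)-\nu)+w-w_0],\\
\dot w&=\mu[1-bs(c,c_p)+\theta\bar s(c,c_x)+\nu]-w+w_0,
\end{aligned}
\end{equation}
with $f(c)=f_0c^\beta/(c^\beta+c_f^\beta)$, $s(c,x)=c^\gamma/(c^\gamma+x^\gamma)$ and $\bar s=1-s$. We use Rothman's values $\mu=250$, $b=4$, $\theta=5$, $c_p=110$, $c_f=43.9$, $f_0=0.694$, $\beta=1.7$ and $\gamma=4$, and let $c_x$ vary. The constants $\nu$ and $w_0$ only translate $w$.

Until Section \ref{sec:carbon}, $P$ may be any smooth planar vector field with a periodic orbit $\Gamma$ of period $T$, enclosing a domain $D$. We consider
\begin{equation}\label{eq:sde}
dz=P(z)\,dt+\epsilon\,dW,\qquad z_0\in D,
\end{equation}
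and write $\rho_\epsilon$ for the density, with respect to arclength, of the point where $z_t$ first reaches $\Gamma$.

\subsection{Coordinates along the periodic orbit}

Parameterize $\Gamma$ by time and let $\mathbf n$ be its inward unit normal. Set
\[
\sigma=\mathbf n\cdot DP\,\mathbf n=\nabla\cdot P-\frac{d}{dt}\log|P|,\qquad \Lambda=\int_0^T\sigma\,dt .
\]
We assume $\Lambda\ge0$. Define $a$ and $m$ on $\Gamma$ by
\begin{equation}\label{eq:m}
\frac1{a(t)}=\frac{2\Lambda}{1-e^{-2\Lambda}}\int_t^{t+T}\exp\Bigl(-2\int_t^u\sigma\Bigr)du,
\qquad m=\frac{a}{|P|},
\end{equation}
where the prefactor is $1$ if $\Lambda=0$. Then
\begin{equation}\label{eq:bern}
\frac{\dot a}{2a}+\sigma=\Lambda a,\qquad \int_0^Ta\,dt=1 .
\end{equation}
The first identity follows by differentiation. The second follows by integrating the first when $\Lambda>0$, and directly from \eqref{eq:m} when $\Lambda=0$. Thus $m$ is a probability density on $\Gamma$. It is the density of Matkowsky and Schuss.

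To the point at distance $n$ along $\mathbf n(t)$ assign the coordinates $y=\sqrt{a(t)}\,n$ and $\xi=\int_0^ta\in\mathbb R/\mathbb Z$. On $\Gamma$ we have $d\xi=m\,|dz|$ and $|\nabla y|^2=P\cdot\nabla\xi=a$. By \eqref{eq:bern}, $P\cdot\nabla y=\Lambda ay+O(y^2)$. The generator of \eqref{eq:sde}, divided by $|\nabla y|^2$, is therefore
\begin{equation}\label{eq:L}
\mathcal L=\frac{\epsilon^2}{2}\bigl(\partial_y^2+2a_1\partial_y\partial_\xi+a_2\partial_\xi^2+a_3\partial_y+a_4\partial_\xi\bigr)
+(\Lambda y+a_5y^2)\partial_y+(1+a_6y)\partial_\xi .
\end{equation}
This defines smooth functions $a_i(y,\xi)$. For example, $a_3=\Delta y/|\nabla y|^2$. The division is a change of clock and does not affect the exit point.

\section{The window at small but finite noise}\label{sec:window}

\subsection{A uniform expansion}

Call a family of systems \emph{bounded} if each $\Gamma$ has an embedded inner collar of a common width, and if $T$, $\max_\Gamma|P|^{-1}$ and each $C^k$ norm of $P$ in the collar are bounded over the family. The drift outside the collar need only be smooth, and $z_0$ is any point of $D$ outside the collar. A compact branch of cycles ending at a fold is an example. After rescaling, so is a branch issuing from a Hopf point.

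For a function $u$ on $\mathbb R/\mathbb Z$, let $\bar u$ be its mean and $\partial^{-1}u$ the mean-zero primitive of $u-\bar u$. Let $(2\partial)^{\pm1/2}$ annihilate constants and multiply $e^{2\pi in\xi}$ by the principal value of $(4\pi in)^{\pm1/2}$. With the $a_i$ evaluated at $y=0$, put
\begin{equation}\label{eq:h}
h=2\partial_\xi a_1-a_3-2a_6-6\,\partial^{-1}a_5,\qquad
\cI h=(2\partial)^{-1/2}h=\int_0^\infty\frac{h(\xi-u)-\bar h}{\sqrt{2\pi u}}\,du .
\end{equation}

\begin{theorem}\label{thm:window}
Given a bounded family and an integer $k\ge0$, there are $C,\kappa,\epsilon_0>0$ such that the following hold for every member and every $0<\epsilon\le\epsilon_0$.

(a) With $e^{-\kappa/\Lambda}$ read as $0$ when $\Lambda=0$,
\[
\Bigl\|\frac{\rho_\epsilon}{m}-1-\epsilon\,\cI h\Bigr\|_{C^k}\le C\bigl(\epsilon^2+\epsilon\Lambda+e^{-\kappa/\Lambda}\bigr).
\]

(b) If $\tilde\rho_\epsilon$ is the exit density after any change of the drift and of the starting point outside the collar, then
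\[
\Bigl|\frac{\tilde\rho_\epsilon}{\rho_\epsilon}-1\Bigr|\le C\exp\Bigl(-\frac{\kappa}{\Lambda+\sqrt\epsilon}\Bigr).
\]
\end{theorem}

\begin{remark}
The River and the pivot point are built from the unstable manifold of the fixed point, and so involve the drift throughout $D$. Whatever a change of the interior drift does to them, part (b) shows that it leaves the window of a weakly repelling orbit unchanged up to an exponentially small error.
\end{remark}

The next two subsections contain the proof. In them $C$ and $\kappa$ may change from line to line, but depend only on $k$ and the bounds of the family.

\subsection{Estimates that do not depend on the noise}

Set $x=y/\epsilon$. The formal adjoint of $\mathcal L$ with respect to $dx\,d\xi$ is
\begin{equation}\label{eq:A}
\begin{aligned}
\cA u={}&\tfrac12u_{xx}+\epsilon(a_1u)_{x\xi}+\tfrac{\epsilon^2}2(a_2u)_{\xi\xi}\\
&-\bigl((\Lambda x+\tfrac\epsilon2a_3+\epsilon a_5x^2)u\bigr)_x
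-\bigl((1+\epsilon a_6x+\tfrac{\epsilon^2}2a_4)u\bigr)_\xi ,
\end{aligned}
\end{equation}
with coefficients evaluated at $(\epsilon x,\xi)$. Let $g(x,\xi)$ be the density in the collar of the expected occupation measure before exit, measured in the new clock. It is the Dirichlet Green's function of $D$ times a smooth positive factor. Hence it is positive for $x>0$ and smooth up to $x=0$. Dynkin's formula and an integration by parts give
\begin{equation}\label{eq:flux}
\cA g=0,\qquad g(0,\xi)=0,\qquad \rho_\epsilon/m=\tfrac12g_x(0,\xi).
\end{equation}
On an annulus $0<x<R$, the Dirichlet Green's function of $\cA$ is the transpose of that of $\mathcal L$, and so is positive. The Dirichlet problem for $\cA$ is therefore uniquely solvable and obeys the comparison principle.

Let $R_1=4+\lfloor(\Lambda+\sqrt\epsilon)^{-1}\rfloor$. For $x\le R_1+1$, the quantities $\Lambda x$ and $\epsilon x^2$ are bounded and $\epsilon x=O(\sqrt\epsilon)$.

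\begin{lemma}\label{lem:harnack}
(i) If $1\le j\le R_1$ and $u\ge0$ solves $\cA u=0$ in the annulus $|x-j|<1$, then $\max_\xi u(j,\xi)\le C\min_\xi u(j,\xi)$.

(ii) If $u$ is smooth on $[0,2]\times\mathbb R$, not necessarily periodic, and vanishes at $x=0$, then
$\|u_x(0,\cdot)\|_{C^k}\le C(\sup|u|+\|\cA u\|_{C^{2k+1}})$.
\end{lemma}

\begin{proof}
The ellipticity of $\cA$ degenerates as $\epsilon\to0$. We remove the degeneracy by adding a variable. Let $U(t,x,v)=u(x,t+\epsilon v)$, so that $U_t=u_\xi$ and $U_v=\epsilon u_\xi$. Then
\[
\cA u=\tfrac12\bigl(U_{xx}+2a_1U_{xv}+a_2U_{vv}\bigr)-\bigl(1+\epsilon a_6x+\tfrac{\epsilon^2}2a_4\bigr)U_t+\cdots,
\]
where the omitted terms are multiples of $U_x$, $U_v$ and $U$. This operator is uniformly parabolic, and its coefficients are uniformly bounded together with their derivatives.

The parabolic Harnack inequality \cite{Lieberman} bounds the maximum of $U(t,j,0)$ over $0\le t\le1$ by a constant times its minimum over $2\le t\le3$. Since $U$ has period $1$ in $t$, this is (i). Part (ii) is the local Schauder estimate \cite{Lieberman} for $U$ at the flat boundary $x=0$.
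\end{proof}

The classical oscillation argument now shows that information from the interior decays exponentially on its way to $\Gamma$.

\begin{lemma}\label{lem:osc}
Let $2\le R\le R_1$ be an integer. Let $u$ and $v$ solve $\cA u=\cA v=0$ in $0<x<R$, vanish at $x=0$, and be continuous and positive on $0<x\le R$. Then
\[
\osc_{0<x\le2}\frac uv\le Ce^{-\kappa R}\osc_{x=R}\frac uv .
\]
\end{lemma}

\begin{proof}
Let $M_j^+$ and $M_j^-$ be the maximum and minimum of $u/v$ on $x=j$, and let $\omega_j=M_j^+-M_j^-$. By comparison, these are also the extremes on $0<x\le j$. Apply Lemma \ref{lem:harnack}(i) to $v$, to $M_{j+1}^+v-u$ and to $u-M_{j+1}^-v$. This gives
\[
M_{j+1}^+-M_j^-\le C^2(M_{j+1}^+-M_j^+),\qquad M_j^+-M_{j+1}^-\le C^2(M_j^--M_{j+1}^-).
\]
Adding the two yields $\omega_j\le\frac{C^2-1}{C^2+1}\,\omega_{j+1}$, which we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}(b)]
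Let $\tilde g$ be the occupation density of the modified problem. By Lemma \ref{lem:harnack}(i), a constant multiple of $\tilde g/g$ lies in $[1,C]$ on $x=R_1$, and hence on $0<x\le R_1$. By Lemma \ref{lem:osc}, its oscillation on $0<x\le2$ is at most $Ce^{-\kappa R_1}$. Let $x\to0$, noting that $g_x(0,\xi)>0$ by Hopf's lemma. Then $\tilde\rho_\epsilon/\rho_\epsilon$ is constant up to that relative error. Both densities have total mass $1$, and the claim follows.
\end{proof}

\subsection{Computing the exit density}

Expanding \eqref{eq:A} gives
\[
\cA u=\tfrac12u_{xx}-u_\xi-\Lambda(xu)_x+\epsilon\cA_1u+\epsilon^2\cA_2u .
\]
Here $\cA_2$ has order two and coefficients of size $O((1+x)^3)$, while
\[
\cA_1u=(a_1u)_{x\xi}-\bigl((\tfrac12a_3+a_5x^2)u\bigr)_x-x(a_6u)_\xi .
\]
In $\cA_1$ and in the following definitions, the $a_i$ are evaluated at $y=0$. Put $A=-3\partial^{-1}a_5-a_6+\bar a_6$ and $B=\frac12\partial^{-1}h$, and set
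\begin{align*}
g_0&=e^{\Lambda x^2}\int_0^xe^{-\Lambda u^2}du,\\
g_1&=\tfrac12\bar a_5x^4+(\tfrac12\bar a_3+A)x^2+B-e^{-x(2\partial)^{1/2}}B .
\end{align*}
Direct substitution shows that $\frac12g_0''=\Lambda(xg_0)'$ and
\[
\tfrac12\partial_x^2g_1-\partial_\xi g_1=\tfrac12a_3-\partial_\xi a_1+(3a_5+\partial_\xi a_6)x^2=-\cA_1x .
\]
The function $\hat g=g_0+\epsilon g_1$ vanishes at $x=0$ and has $\hat g_x(0,\xi)=1+\epsilon\,\cI h$. Its residual is
\[
\cA\hat g=\epsilon\cA_1(g_0-x)-\epsilon\Lambda(xg_1)_x+\epsilon^2\cA_1g_1+\epsilon^2\cA_2\hat g .
\]
Write $\chi=\epsilon^2+\epsilon\Lambda$. We have $0\le g_0-x\le\Lambda x^3e^{\Lambda x^2}$, $g_0'-1=2\Lambda xg_0$ and $|g_1|\le Cx(1+x)^3$. It follows that
\begin{equation}\label{eq:res}
|\cA\hat g|\le C\chi(1+x)^7e^{\Lambda x^2},\qquad |\hat g/g_0-1|\le C\epsilon(1+x)^3 .
\end{equation}
On $0\le x\le2$, each derivative of $\cA\hat g$ is also $O(\chi)$.

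\begin{proof}[Proof of Theorem \ref{thm:window}(a)]
Let $R_0=4+\lfloor(\Lambda+\epsilon^{1/10})^{-1}\rfloor$. Then $R_0\le R_1$, and $\epsilon R_0^9$ is small when $\epsilon_0$ is small. For each integer $2\le R\le R_0$, let $v_R$ solve $\cA v_R=0$ in $0<x<R$ with the boundary values of $\hat g$. We compare $v_R$ with $\hat g$ using the barrier
\[
\psi(x)=2e^{\Lambda}R^2g_0(x)-4e^{\Lambda x^2}\int_0^xe^{-\Lambda u^2}\int_0^ue^{\Lambda v^2}dv\,du .
\]
The double integral is at most $x^2/2$, and $g_0\ge e^{-\Lambda}e^{\Lambda x^2}\min(x,1)$. Hence $0\le\psi\le CR^2g_0$ on $[0,R]$. Moreover $\frac12\psi''-\Lambda(x\psi)'=-2e^{\Lambda x^2}$, and the other terms of $\cA\psi$ are $O(\epsilon R^5e^{\Lambda x^2})$. Thus $\cA\psi\le-e^{\Lambda x^2}$. Comparison and \eqref{eq:res} give
\begin{equation}\label{eq:vR}
|v_R-\hat g|\le C\chi R^9g_0\qquad(0\le x\le R).
\end{equation}

This bound deteriorates with $R$, but Lemma \ref{lem:osc} recovers the loss. Write $d(u,v)$ for the oscillation of $\log(u/v)$ on $0<x\le2$. By \eqref{eq:vR}, $v_{R+1}/v_R=1+O(\chi R^9)$ on $0<x\le R$. Consequently
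\[
d(v_{R+1},v_R)\le C\chi R^9e^{-\kappa R},\qquad d(v_2,\hat g)\le C\chi .
\]
On $x=R_0$ the ratio $g/v_{R_0}$ varies by a bounded factor, by Lemma \ref{lem:harnack}(i) and \eqref{eq:res}. So $d(g,v_{R_0})\le Ce^{-\kappa R_0}$. Summing over $R$,
\[
d(g,\hat g)\le C\chi_1,\qquad \chi_1=\chi+e^{-\kappa R_0}.
\]

There is therefore a constant $k_0>0$ such that, on $0\le x\le2$, the function $g/k_0$ is comparable to $x$ and differs from $\hat g$ by $O(\chi_1)$. Since $\int g_x(0,\xi)\,d\xi=2$, the constant $k_0$ is bounded above and away from zero. In particular,
\begin{equation}\label{eq:gbound}
g\le C\qquad(0\le x\le2).
\end{equation}
Lemma \ref{lem:harnack}(ii), applied to $g/k_0-\hat g$, gives
\[
\Bigl\|\frac{2}{k_0}\frac{\rho_\epsilon}m-1-\epsilon\,\cI h\Bigr\|_{C^k}\le C\chi_1 .
\]
Integrating in $\xi$ shows that $k_0=2+O(\chi_1)$. Finally, $e^{-\kappa R_0}\le e^{-\kappa/(2\Lambda)}+C\epsilon^2$.
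\end{proof}

\section{Selecting the most probable escape path}\label{sec:path}

We now fix one system, with no restriction on the size of $\Lambda$, and ask which River trajectory the noise favors.

\subsection{The path equations near the orbit}

The Freidlin-Wentzell action is $I[\phi]=\frac12\int|\dot\phi-P(\phi)|^2dt$, with Hamiltonian $H=P\cdot p+\frac12|p|^2$. Invariant manifolds below refer to the Hamiltonian flow. We assume the following.
\begin{description}
\item[(H1)] $\Lambda>0$, every orbit of $P$ in $D$ tends to a linearly stable fixed point $z^*$, and $z_0=z^*$.
\item[(H2)] Among paths in $\bar D$ that tend to $z^*$ as $t\to-\infty$ and to $\Gamma$ as $t\to\infty$, the least action $V$ is attained, up to time shifts, only by a heteroclinic orbit $\cH_1$. Along $\cH_1$, the manifolds $W^u(z^*)$ and $W^s(\Gamma)$ meet transversally in $\{H=0\}$.
\end{description}
This is the configuration found numerically in Ref.~\onlinecite{SFJ}, and (H2) is the analogue of the hypothesis in Ref.~\onlinecite{BG}. The use of coordinates adapted to $W^s(\Gamma)$, combined with a change of measure, is due to Day \cite{Day92}. We include the version needed here.

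\begin{lemma}\label{lem:coords}
Near $\Gamma$ there are smooth coordinates $Y$ and $\varphi\in\mathbb R/\Lambda\mathbb Z$, with $Y>0$ in $D$, and with $Y=0$ and $d\varphi=\Lambda m\,|dz|$ on $\Gamma$, such that $W^s_{\rm loc}(\Gamma)$ is the graph $p=-\nabla(Y^2)$. The generator divided by $|\nabla Y|^2$ is
\begin{equation}\label{eq:L2}
\frac{\epsilon^2}2\bigl(\partial_Y^2+2b_1\partial_Y\partial_\varphi+b_2\partial_\varphi^2+b_3\partial_Y+b_4\partial_\varphi\bigr)+Y\partial_Y+(1+2b_1Y)\partial_\varphi
\end{equation}
for smooth functions $b_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, the equation $H=0$ can be solved near $\Gamma$ as $p_\xi=-\mathcal K(y,p_y,\xi)$, where $\mathcal K=\frac12p_y^2+\Lambda yp_y$ up to cubic terms. With $\xi$ as time, $\mathcal K$ generates the flow. The origin is hyperbolic, with stable direction $p_y=-2\Lambda y$. Its stable manifold is thus a smooth graph $p_y=-\mathcal W_y$, where $\mathcal W=\Lambda y^2+O(y^3)$.

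Invariance of the graph says that $\mathcal K(y,-\mathcal W_y,\xi)-\mathcal W_\xi$ is independent of $y$. It vanishes at $y=0$, so $H(z,-\nabla\mathcal W)=0$. The function $Y=y\sqrt{\mathcal W/y^2}$ is smooth, and the last equation reads $P\cdot\nabla Y=Y|\nabla Y|^2$.

The vector field $\mathcal X=(P-2Y\nabla Y)/|\nabla Y|^2$ satisfies $\mathcal XY=-Y$ and $\mathcal X(\Lambda\xi)=1+Yu$ for a smooth function $u$. Let $\mathcal X_t$ be its flow and put
\[
\varphi=\Lambda\xi+\int_0^\infty(Yu)\circ\mathcal X_t\,dt .
\]
Since $Y\circ\mathcal X_t=Ye^{-t}$ is integrable in $t$, Gronwall's inequality bounds each derivative of the flow uniformly in $t$. Hence $\varphi$ is smooth. It satisfies $\mathcal X\varphi=1$, which gives \eqref{eq:L2}.
\end{proof}

The orbit $\cH_1$ never touches $\Gamma$, since continuing along $\Gamma$ would give a second minimizer. Fix $\delta>0$ so small that $\cH_1$ meets $\{0\le Y\le2\delta\}$ only along its tail in $W^s_{\rm loc}(\Gamma)$. Lift $\varphi$ to $\mathbb R$, and choose its origin so that $Y=e^{-\varphi}$ on this tail. For any other path entering the strip at $Y=\delta$, we start from the lift of $\varphi$ nearest to $\log(1/\delta)$. Exit points then lie on an \emph{unrolled} copy of $\Gamma$, which records the number of turns.

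\subsection{The River near its optimal bank}

Let $K$ be a small circle in $W^u_{\rm loc}(z^*)$ transverse to the flow. For a trajectory $Z$ in $W^u(z^*)$, stopped when it reaches $\Gamma$, the Onsager-Machlup functional is
\begin{equation}\label{eq:OM}
OM_\epsilon[Z]=2I[Z]+\epsilon^2J[Z],\qquad J[Z]=\int\nabla\cdot P\,dt .
\end{equation}
The action $I$ is counted from $t=-\infty$. The integral $J$ would diverge there, and is counted from $K$. Write $z_Z$ for the exit point and $\varphi_Z$ for its lifted phase.

\begin{lemma}\label{lem:river}
The trajectories of $W^u(z^*)$ close to $\cH_1$ on one side reach $\Gamma$ transversally. As $Z$ approaches $\cH_1$ from that side, $\varphi_Z\to\infty$ and
\begin{align}
I[Z]&=V+e^{-2\varphi_Z}(1+o(1)),\label{eq:I}\\
J[Z]&=\varphi_Z+\tfrac12\log\frac{|P(z_Z)|}{m(z_Z)}+J_0+o(1),\label{eq:J}
\end{align}
where $J_0$ is a constant.
\end{lemma}

\begin{proof}
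Use the canonical momenta $\eta=p_Y+2Y$ and $\zeta=p_\varphi$. By \eqref{eq:L2},
\[
H/|\nabla Y|^2=\zeta-Y\eta+\tfrac12\eta^2+b_1\eta\zeta+\tfrac12b_2\zeta^2 .
\]
Let $M=\frac12\eta^2-Y\eta$. Near $W^s_{\rm loc}(\Gamma)=\{\eta=\zeta=0\}$, the zero level is $\zeta=-M(1+\eta u)$ for a smooth function $u(Y,\eta,\varphi)$. With $\varphi$ as time, the equations are
\[
Y'=-Y+\eta+O\bigl(|\eta|(|Y|+|\eta|)\bigr),\qquad \eta'=\eta+O(\eta^2).
\]
Let $(\varphi_0,\eta_0)$ be the point where $Z$ crosses $Y=\delta$. By transversality, $\eta_0$ is a smooth parameter for the trajectories near $\cH_1$. We take $\eta_0<0$ and let $\eta_0\to0$.

Take $\delta$ small. While $Y\ge0$ and $|\eta|\le\delta$, we have $Y'\le-Y$, $|\eta|'\ge|\eta|/2$ and $M'=O(|\eta|M)$. Hence $\int|\eta|\,d\varphi\le2|\eta|$ and $M=M_0e^{O(|\eta|)}$, where $M_0\sim\delta|\eta_0|$. Since $\eta^2\le2M$, the momentum $\eta$ stays $o(1)$. It grows exponentially, so $Y$ must reach $0$ at a finite phase $\varphi_Z$, with $Y'<0$. The value $\eta_Z$ there satisfies
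\[
\eta_Z^2\sim2\delta|\eta_0|,\qquad |\eta_Z|\sim|\eta_0|e^{\varphi_Z-\varphi_0}.
\]
Because $\varphi_0\to\log(1/\delta)$, we obtain $|\eta_Z|\sim2e^{-\varphi_Z}$ and $\eta_0=O(e^{-2\varphi_Z})$.

On $H=0$ the action equals $\int p\cdot dz$. This form is exact on the Lagrangian manifold $W^u(z^*)$, and on the section $Y=\delta$ it reduces to $\zeta\,d\varphi$, with $\zeta=O(\eta_0)$. The action up to the section therefore differs by $O(\eta_0^2)$ from its value $V-\delta^2$ on $\cH_1$. After the section, $p\cdot dz=-d(Y^2)+\eta\,dY+\zeta\,d\varphi$ contributes
\[
\delta^2+\int\bigl(\tfrac12\eta^2+O(|\eta|M)\bigr)d\varphi=\delta^2+\tfrac14\eta_Z^2(1+o(1)).
\]
This proves \eqref{eq:I}.

The part of $J$ before the section converges by continuous dependence. After the section, the integrand $(\nabla\cdot P)\,dt/d\varphi$ is a smooth function of $(Y,\eta,\varphi)$. We have $\int|\eta|\,d\varphi\to0$ and $Y\le\delta e^{\varphi_0-\varphi}$. By dominated convergence, replacing the integrand with its value at $Y=\eta=0$ changes $J$ by a constant plus $o(1)$. On $\Gamma$, \eqref{eq:bern} gives
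\begin{equation}\label{eq:div}
\nabla\cdot P=\frac{d}{dt}\Bigl(\varphi+\tfrac12\log\frac{|P|}m\Bigr),
\end{equation}
and \eqref{eq:J} follows.
\end{proof}

Let $\cR_1$ be a half-open arc of these trajectories, open at $\cH_1$, so short that the factor $1+o(1)$ in \eqref{eq:I} lies in $[\frac12,2]$. Its exit points cover a half-line of the unrolled orbit. The functional $OM_\epsilon$ attains its minimum on $\cR_1$, since $J\to\infty$ at the open end.

\begin{remark}
For small $\epsilon$, the minimizers do not change if we add to $\cR_1$ any River trajectories with uniformly bounded travel time from $K$ to $\Gamma$. On such a set $J$ is bounded, and $I-V$ is bounded away from zero by compactness and (H2). The minimum over $\cR_1$, on the other hand, tends to $2V$.
\end{remark}

\subsection{Escaping sample paths}

An \emph{attempt} begins when $z_t$ reaches $Y=\delta$, and ends when it next reaches $Y=0$ or $Y=2\delta$. Lifting the successful attempt gives an exit density $\hat\rho_\epsilon$, with respect to arclength, on the unrolled orbit. The profile in the next lemma is the Gumbel law of Berglund and Gentz \cite{BG,Berglund}. To locate a mode we need uniform convergence of the density, for escape from a fixed point, so we give a proof.

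\begin{lemma}\label{lem:gumbel}
Let $E=e^{-2\varphi}/\epsilon^2$. Then $\hat\rho_\epsilon=2\Lambda m\,Ee^{-E}+o(1)$ as $\epsilon\to0$, uniformly in $\varphi\in\mathbb R$.
\end{lemma}

\begin{proof}
\emph{One attempt.} Start the process with generator \eqref{eq:L2} at $(\delta,\varphi_0)$, extending the $b_i$ boundedly beyond $Y=2\delta$. Let $\tau$ be the hitting time of $Y=0$, and let $\mathcal S$ be the event that the attempt succeeds. Shifting the Brownian motion that drives $Y$ gives a measure $\mathbb Q$ under which
\[
dY=-Y\,dt+\epsilon\,dW_1,\qquad
d\varphi=(1+O(\epsilon^2))\,dt+\epsilon b_1\,dW_1+\epsilon\sqrt{b_2-b_1^2}\,dW_2 .
\]
Girsanov's theorem and It\^o's formula for $Y^2$ show that, on $\mathcal S$,
\[
\frac{d\mathbb P}{d\mathbb Q}=e^{-\delta^2/\epsilon^2}e^{-\tau}\mathcal M,\qquad
\log\mathcal M=\int_0^\tau\Bigl(\tfrac\epsilon2b_3\,dW_1-b_3Y\,dt-\tfrac{\epsilon^2}8b_3^2\,dt\Bigr).
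\]
Under $\mathbb Q$, the process $e^tY_t$ is a time-changed Brownian motion. Hence
\[
e^{2\tau}=1+\frac{2\delta^2}{\epsilon^2N^2}
\]
with $N$ standard normal. In particular, $(\delta/\epsilon)e^{-\tau}$ is bounded by $|N|/\sqrt2$, and the difference tends to zero in probability.

Up to time $2|\log\epsilon|$, both $Y_t-\delta e^{-t}$ and $\varphi_t-\varphi_0-t$ are uniformly $O(\epsilon|\log\epsilon|)$ in probability. Therefore $\mathbb Q(\mathcal S)\to1$, and in probability
\[
\varphi_\tau-\varphi_0-\tau\to0,\qquad
\mathcal M\to \mathcal M_0(\varphi_0)=\exp\Bigl(-\int_0^\infty\delta e^{-t}b_3(\delta e^{-t},\varphi_0+t)\,dt\Bigr).
\]
These limits are uniform in $\varphi_0$.

To pass to expectations, note that $\int_0^\tau Y\,dt=\delta+\epsilon W_1(\tau)$. Thus $\mathcal M\le C\exp(\epsilon\int_0^\tau\tilde b\,dW_1)$ with $\tilde b$ bounded. The Cauchy-Schwarz inequality and the exponential supermartingale give
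$\mathbb E_{\mathbb Q}\mathcal M^4\le C(\mathbb E_{\mathbb Q}e^{C\epsilon^2\tau})^{1/2}$, which is bounded by the formula for $\tau$. So $|N|\mathcal M$ is uniformly integrable.

Weighting by $|N|$ turns $N^2/2$ into a standard exponential variable $\mathcal E$. For bounded Lipschitz $u$ we conclude that, uniformly in $\varphi_0$,
\begin{equation}\label{eq:attempt}
\frac\delta\epsilon e^{\delta^2/\epsilon^2}\,
\mathbb E\bigl[u\bigl(\varphi_\tau-\varphi_0-\log\tfrac\delta\epsilon\bigr);\mathcal S\bigr]
\to\frac{\mathcal M_0(\varphi_0)}{\sqrt\pi}\,\mathbb E\,u(-\tfrac12\log\mathcal E).
\end{equation}

\emph{Where attempts begin.} The drift points strictly into $D_\delta=D\setminus\{Y\le\delta\}$, and this domain is attracted to $z^*$. For such a domain, the minimum of the quasipotential on the boundary is attained by a path issuing from $z^*$. If the minimizing point is unique, the exit point converges to it in probability, uniformly over compact sets of starting points (Ref.~\onlinecite{FW}, Chap.~4, Sec.~2).

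In the strip, $H(z,-\nabla Y^2)=0$ implies $\frac12|\dot\phi-P|^2\ge-\frac d{dt}Y^2$, with equality along $W^s_{\rm loc}(\Gamma)$. So the least cost of reaching $\Gamma$ is $\delta^2$ from every point of $Y=\delta$. A minimizing path to $\partial D_\delta$, continued along $W^s_{\rm loc}(\Gamma)$, therefore has action $V$. By (H2) it is $\cH_1$.

It follows that, conditionally on the past, each attempt begins near $\varphi_0=\log(1/\delta)$ with probability $1-o(1)$. By \eqref{eq:attempt} with $u=1$, the success probabilities from different phases are comparable. Summing over attempts with the strong Markov property, we find that the exit phase satisfies
\begin{equation}\label{eq:weak}
\varphi_\tau-\log(1/\epsilon)\ \Longrightarrow\ -\tfrac12\log\mathcal E .
\end{equation}

\emph{Densities.} In the variables $(x,\xi)$, the occupation density of the lifted attempts solves $\cA u=0$ on $(0,2)\times\mathbb R$. It lies between $0$ and $g$, and its boundary flux is $\hat\rho_\epsilon/m$, as in \eqref{eq:flux}. By \eqref{eq:gbound} and Lemma \ref{lem:harnack}(ii), the densities of the variables in \eqref{eq:weak} have a common Lipschitz constant. Weak convergence then implies uniform convergence, as one sees by convolving with a narrow kernel. The limit law has density $2e^{-2v}\exp(-e^{-2v})$ at $v$, and $d\varphi=\Lambda m\,|dz|$.
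\end{proof}

\begin{remark}
By \eqref{eq:weak}, the modulus of the first Fourier coefficient of $\rho_\epsilon/m$ tends to
$[(\pi^2/\Lambda)/\sinh(\pi^2/\Lambda)]^{1/2}$.
An exponential term in Theorem \ref{thm:window}(a) is thus unavoidable whenever (H1) and (H2) hold.
\end{remark}

\subsection{The functional at twice the noise}

Let $Z_\epsilon$ minimize $OM_\epsilon$ on $\cR_1$. This is the selection rule of Refs.~\onlinecite{SFJ,FSBJ}. Let $Z^*_\epsilon\in\cR_1$ end at a maximum of $\hat\rho_\epsilon$. Such a trajectory exists for small $\epsilon$, by Lemmas \ref{lem:river} and \ref{lem:gumbel}.

\begin{theorem}\label{thm:OM}
Assume (H1) and (H2), and let $\epsilon\to0$.

(a) With $C_\epsilon=2\Lambda\epsilon^{-2}e^{V/\epsilon^2+2J_0}$, and uniformly in $Z\in\cR_1$,
\[
\hat\rho_\epsilon(z_Z)=C_\epsilon\,|P(z_Z)|\exp\Bigl(-\frac{OM_{2\epsilon}[Z]}{2\epsilon^2}\Bigr)+o(1).
\]
Hence the density at the exit point of a minimizer of $OM_{2\epsilon}[Z]-2\epsilon^2\log|P(z_Z)|$ is within $o(1)$ of its maximum.

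(b) Every limit point of the number of extra turns, $(\varphi_{Z_\epsilon}-\varphi_{Z^*_\epsilon})/\Lambda$, is within $1$ of $(\log2)/\Lambda$.

(c) For almost every $\ell\in[0,\Lambda]$, along $\epsilon=e^{-\ell-n\Lambda}$ with $n\to\infty$, the ratios $(I[Z_\epsilon]-V)/\epsilon^2$ and $(I[Z^*_\epsilon]-V)/\epsilon^2$ have limits $E_{OM}(\ell)$ and $E_*(\ell)$. These satisfy
\[
\frac1\Lambda\int_0^\Lambda E_{OM}\,d\ell=\frac14,\qquad \frac1\Lambda\int_0^\Lambda E_*\,d\ell=1 .
\]
In particular, there is no such system for which $\varphi_{Z_\epsilon}-\varphi_{Z^*_\epsilon}\to0$.
\end{theorem}

\begin{proof}
We have $OM_{2\epsilon}/(2\epsilon^2)=I/\epsilon^2+2J$. By Lemma \ref{lem:river}, the main term in (a) is
\[
2\Lambda m\,E\,e^{-E(1+o(1))}(1+o(1)),
\]
where the errors vanish as $\varphi_Z\to\infty$. On all of $\cR_1$ it is at most $CEe^{-E/2}$. Where $E$ is large, both this term and $2\Lambda mEe^{-E}$ are small. Where $E$ is bounded, $\varphi_Z\to\infty$ as $\epsilon\to0$. Lemma \ref{lem:gumbel} now gives (a).

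For the other parts, define
\[
\mathcal F_q(\varphi,\ell)=e^{2\ell-2\varphi}+q\varphi+\psi_q(\varphi),\qquad
\psi_{1/2}=\tfrac14\log\frac{|P|}m,\quad \psi_2=-\log m .
\]
Both $\psi_q$ have period $\Lambda$. Write $\log(1/\epsilon)=\ell_\epsilon+n\Lambda$, and take any sequence along which $n\to\infty$ and $\ell_\epsilon\to\ell$. Shift $\varphi$ by $n\Lambda$ and discard additive constants. By Lemmas \ref{lem:river} and \ref{lem:gumbel}, $OM_\epsilon/(2\epsilon^2)$ converges locally uniformly to $\mathcal F_{1/2}(\cdot,\ell)$, and $-\log\hat\rho_\epsilon$ to $\mathcal F_2(\cdot,\ell)$.

The shifted minimizers remain bounded. In the first case this follows from $I-V\ge\frac12e^{-2\varphi_Z}$ and \eqref{eq:J}. In the second it follows from the uniformity in Lemma \ref{lem:gumbel}. Their limit points therefore minimize the corresponding $\mathcal F_q(\cdot,\ell)$.

Let $\varphi$ be such a minimizer and put $E=e^{2\ell-2\varphi}$. Comparing with $\varphi\pm\Lambda$ gives
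\begin{equation}\label{eq:Ebounds}
\frac{q\Lambda}{e^{2\Lambda}-1}\le E\le\frac{q\Lambda}{1-e^{-2\Lambda}} .
\end{equation}
The ratio of the values for $q=2$ and $q=\frac12$ thus lies between $4e^{-2\Lambda}$ and $4e^{2\Lambda}$. Taking logarithms proves (b).

Finally, $F(\ell)=\min_\varphi\mathcal F_q(\varphi,\ell)$ is locally Lipschitz and satisfies $F(\ell+\Lambda)=F(\ell)+q\Lambda$. Wherever $F$ is differentiable, $F'(\ell)=2E$ at every minimizer. The minimizer is then unique, and by \eqref{eq:I} the scaled excess action converges to $E$. Integrating $F'$ over a period shows that the mean of $E$ is $q/2$, which is (c).
\end{proof}

\section{The carbon cycle near its Hopf point}\label{sec:carbon}

\subsection{The small unstable orbit}

Rothman \cite{Rothman} found that the Hopf bifurcation bounding the bistable regime is subcritical. We check this by hand, since the same estimates are needed below. Put $S=s(c,c_p)$, $X=s(c,c_x)$ and $Q=X(1-X)$. In the variable $u=\int dc/f(c)$, system \eqref{eq:model} is the Li\'enard equation
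\[
\ddot u+(1-\Phi)\dot u+2\mu(bS-1)=0,\qquad \Phi=1000\,\frac fc\,\Psi,\quad \Psi=5Q-4S(1-S).
\]
At the fixed point, $S=\frac14$, $83.5<c^*<83.7$ and $0.74<f/f_0<0.76$. The Hopf condition $\Phi=1$ gives $0.158<\Psi<0.164$, and so $0.1816<Q<0.1828$. Let $c_H$ be the value of $c_x$ at which this condition holds with $X>\frac12$. There $2X-1>\frac12$, and the trace $\Phi-1$ has positive derivative in $c_x$.

For $\ddot u+(k_1u+k_2u^2+\cdots)\dot u+l_1u+l_2u^2+\cdots=0$, the first Lyapunov coefficient has the sign of $k_1l_2/l_1-k_2$ (Ref.~\onlinecite{GH}, Sec.~3.4). In our case this is the sign of $d^2\Phi/dS^2$. If primes denote derivatives in $4\log c$, it is the sign of $\Phi''-\frac12\Phi'$. At the Hopf point,
\[
\Psi'=5Q(1-2X)-\tfrac38<-0.8,\qquad \Psi''=5Q(1-6Q)+\tfrac3{32}>0 .
\]
Also $\lambda=(\log(f/c))'=\frac14(\beta(1-f/f_0)-1)$ is negative, and $\lambda'\ge-\beta^2/64>-0.05$. Therefore
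\[
\frac{\Phi''-\frac12\Phi'}{1000f/c}=\Psi''+(2\lambda-\tfrac12)\Psi'+(\lambda^2+\lambda'-\tfrac12\lambda)\Psi>0.4-0.01>0 .
\]

By the Hopf theorem, (H1) holds for $c_x=c_H-r^2$ with $r>0$ small and $z_0=z^*$, and $\Lambda$ is of order $r^2$. Rescale by $z=z^*+r\tilde z$, so that the noise strength becomes $\hat\epsilon=\epsilon/r$. The rescaled vector field and orbit depend smoothly on $r\ge0$, and so form a bounded family. At $r=0$ the field is
\[
P_0(\tilde z)=\begin{pmatrix}1&f\\-j&-1\end{pmatrix}\tilde z,\qquad f<0.53,\quad j=\frac{1000}{c^*}\bigl(5Q+\tfrac34\bigr)>19 .
\]
The orbit is then an ellipse $\Gamma_0$ on which $j\tilde c^2+2\tilde c\tilde w+f\tilde w^2$ is constant. Its minor axis has slope less than $1/(j-f)<0.1$. We identify the rescaled orbits with $\Gamma_0$ by radial projection.

\subsection{The two windows}

\begin{theorem}\label{thm:carbon}
There are $r_0,\epsilon_0,\kappa,d_0>0$ such that the following hold, in rescaled variables, for $0<r\le r_0$ and $0<\hat\epsilon\le\epsilon_0$.

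(a) The exit density is $|P_0|/\oint_{\Gamma_0}|P_0|\,|d\tilde z|+O(r+\hat\epsilon)$. It has exactly two local maxima, within $O(r+\hat\epsilon)$ of the ends of the minor axis.

(b) Each maximum is displaced from the corresponding maximum of $m$, in the direction of the flow, by
$d_0\hat\epsilon+O(\hat\epsilon^2+r\hat\epsilon+e^{-\kappa/r^2})$.

(c) There is a point $z_{OM}\in\Gamma_0$ with $|\tilde w|>40|\tilde c|$ that has the following property. If (H2) holds at $r$, then all limit points, as $\epsilon\to0$, of the exit point of $Z_\epsilon$ lie within a distance of $z_{OM}$ that tends to zero with $r$.
\end{theorem}

\begin{proof}
Since $P_0$ is divergence free, \eqref{eq:m} gives $a\propto|P_0|^2$ and $m\propto|P_0|$ at $r=0$. The speed on a noncircular ellipse has four critical points, all nondegenerate, with the maxima at the ends of the minor axis. Theorem \ref{thm:window}(a) with $k=2$ proves (a).

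For (b) we compute $\cI h$ at $r=0$. The proof of Theorem \ref{thm:window} uses only the form \eqref{eq:L} of the generator. When $\Lambda=0$, $\cI h$ is the derivative of $\rho_\epsilon/m$ at zero noise, so any coordinates of that form may be used. Take $y$ to be an affine function of the conserved quadratic form, vanishing on $\Gamma_0$ and positive inside, with $|\nabla y|^2=a$ on $\Gamma_0$. Then $a_5=0$.

Write the area element as $\mathcal J\,dy\,d\xi$. As $P_0$ is a constant multiple of $\nabla^\perp y$, the product $\mathcal JP_0\cdot\nabla\xi=\mathcal J|\nabla y|^2(1+a_6y)$ is constant. The identity
\[
\mathcal J\Delta y=\partial_y(\mathcal J|\nabla y|^2)+\partial_\xi(\mathcal J|\nabla y|^2a_1)
\]
then gives $a_3=\partial_\xi a_1-a_6$ on $\Gamma_0$. Hence $h=a_3=\Delta y/|\nabla y|^2$, which is a negative multiple of $|P_0|^{-2}$.

Place $\xi=0$ at either end of the minor axis. Then $h$ is even, has period $\frac12$, and decreases on $(0,\frac14)$. In the integral
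\[
\partial_\xi\cI h(0)=\int_0^\infty\frac{h_\xi(-u)}{\sqrt{2\pi u}}\,du,
\]
pair $n/2+u$ with $(n+1)/2-u$, for $0<u<\frac14$ and $n\ge0$. The numerators are opposite, and the positive one has the larger weight. So $\partial_\xi\cI h(0)>0$. Part (b) follows from Theorem \ref{thm:window}(a) and the nondegeneracy of the maxima of $m$.

For (c), \eqref{eq:Ebounds} shows that $e^{2\ell-2\varphi}+\varphi/2$ varies by $O(r^2)$ within one period of a minimizer of $\mathcal F_{1/2}$. At that minimizer, $\psi_{1/2}$ is therefore within $O(r^2)$ of its least value. By \eqref{eq:div},
\[
2\,\frac{d\psi_{1/2}}{dt}=r\,\mathbf d\cdot\tilde z+O(r^2),
\]
where $\mathbf d$ is the gradient of $\nabla\cdot P$ at the Hopf point. Provided $\mathbf d\neq0$, the function $\psi_{1/2}/r$ converges uniformly, up to constants, to a nonconstant sinusoid in $t$. Its minimum point $z_{OM}$ satisfies $\mathbf d\cdot z_{OM}=0$.

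From $\nabla\cdot P=\Phi-1+f_c\dot c/f$ we get $\mathbf d=(\Phi_c+f_c/f,\ f_c)$. The estimates above give
\[
\Phi_c=\frac4{c^*}\Bigl(\lambda+\frac{\Psi'}\Psi\Bigr)<-0.2,\qquad 0<\frac{f_c}f<0.006,\qquad 0<f_c<0.004 .
\]
So $\mathbf d\ne0$, and $|\tilde w|>40|\tilde c|$ at $z_{OM}$.
\end{proof}

Seen from the fixed point, the two peaks lie almost in the $c$ direction, while the Onsager-Machlup exit lies almost in the $w$ direction. The computation for (b) also shows that the term of order $\epsilon$ in Theorem \ref{thm:window} does not vanish in general.

\begin{remark}
Parts (a) and (b) cover noise for which tipping is not a rare event. If $\varrho$ is the radius in the Hopf normal form, then $|\dot\varrho|\le Cr^2\varrho$ inside $\Gamma$. A control of size $O(r^2\varrho)$ achieves $\dot\varrho=r^2\varrho$, so the barrier in the original variables is $V=O(r^4)$. The range $\epsilon\le\epsilon_0r$ thus includes $\epsilon^2\ll V$, $\epsilon^2\approx V$ and $\epsilon^2\gg V$.
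\end{remark}

\section{Discussion}\label{sec:discussion}

A stationary window of escape is compatible with cycling. The exit density is the fixed profile $m$, set by the linearized flow along $\Gamma$, multiplied by a factor that carries the dependence on the noise. For a weakly repelling orbit, the cycling part of that factor is exponentially small. The visible motion of the window then comes from the local correction $\epsilon\,\cI h$. Near the Hopf point of the carbon cycle model this motion is forward, so the backward rotation toward a pivot point reported in Ref.~\onlinecite{SFJ} is not a feature of the whole bistable regime.

The River does describe escape at small noise, provided its trajectories are weighted correctly. Each additional turn multiplies the divergence factor in the Onsager-Machlup weight by $e^{-\Lambda/2}$. The corresponding factor in the first exit density is $e^{-2\Lambda}$. This is why the functional must be evaluated at $2\epsilon$, and why its usual minimizer tends to cycle for too long.

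We have not evaluated the constants in Theorem \ref{thm:window}, and we make no quantitative claim at the values $c_x=58$ and $\epsilon=5$ used in Ref.~\onlinecite{SFJ}. Theorem \ref{thm:OM} does not prevent the two exit points from being close on $\Gamma$ at a particular noise strength, as was observed there. The following problems remain open:
\begin{enumerate}
\item Proving (H2) for the carbon cycle model. It is needed only in Theorems \ref{thm:OM} and \ref{thm:carbon}(c).
\item Conditioning on exit before a fixed time, as simulations do. Our results concern the unconditioned first exit.
\item Deciding whether every $\kappa<\pi^2/2$ is admissible in Theorem \ref{thm:window}(a).
\item Following the window while the injection rate $\nu$ is being ramped.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Rothman} D.~H. Rothman, ``Characteristic disruptions of an excitable carbon cycle,'' Proc. Natl. Acad. Sci. U.S.A. \textbf{116}, 14813 (2019).
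\bibitem{Gandhi} P. Gandhi, R. Lockwood, C. Myers, P. Roy, I. Sudakow, J. Witts, and H.~H. Zhang, ``Modeling the response of the marine carbon cycle to extreme CO$_2$ injection events,'' arXiv:2607.12179 (2026).
\bibitem{SFJ} K. Slyman, E. Fleurantin, and C.~K.~R.~T. Jones, ``Tipping mechanisms in a carbon cycle model,'' arXiv:2410.00224 (2024).
\bibitem{FSBJ} E. Fleurantin, K. Slyman, B. Barker, and C.~K.~R.~T. Jones, ``A dynamical systems approach for most probable escape paths over periodic boundaries,'' arXiv:2302.00758 (2023).
\bibitem{DB} D. D\"urr and A. Bach, ``The Onsager-Machlup function as Lagrangian for the most probable path of a diffusion process,'' Commun. Math. Phys. \textbf{60}, 153 (1978).
\bibitem{MS} B.~J. Matkowsky and Z. Schuss, ``Diffusion across characteristic boundaries,'' SIAM J. Appl. Math. \textbf{42}, 822 (1982).
\bibitem{MST} B.~J. Matkowsky, Z. Schuss, and C. Tier, ``Diffusion across characteristic boundaries with critical points,'' SIAM J. Appl. Math. \textbf{43}, 673 (1983).
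\bibitem{DSH} K. Dao Duc, Z. Schuss, and D. Holcman, ``Oscillatory decay of the survival probability of activated diffusion across a limit cycle,'' arXiv:1312.6992 (2013).
\bibitem{Day92} M.~V. Day, ``Conditional exits for small noise diffusions with characteristic boundary,'' Ann. Probab. \textbf{20}, 1385 (1992).
\bibitem{Day94} M.~V. Day, ``Cycling and skewing of exit measures for planar systems,'' Stochastics Stochastics Rep. \textbf{48}, 227 (1994).
\bibitem{MaierStein} R.~S. Maier and D.~L. Stein, ``Oscillatory behavior of the rate of escape through an unstable limit cycle,'' Phys. Rev. Lett. \textbf{77}, 4860 (1996).
\bibitem{BG} N. Berglund and B. Gentz, ``On the noise-induced passage through an unstable periodic orbit II: General case,'' SIAM J. Math. Anal. \textbf{46}, 310 (2014).
\bibitem{Lieberman} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations} (World Scientific, 1996).
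\bibitem{Berglund} N. Berglund, ``Noise-induced phase slips, log-periodic oscillations, and the Gumbel distribution,'' arXiv:1403.7393 (2014).
\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, 2012).
\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, 1983).
\end{thebibliography}

\end{document}
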